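# A first-contact proof of flocking with short-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morales, Peszek and Tadmor proved that a chain connected crowd with short-range alignment flocks exponentially once the coupling exceeds a threshold. We give a one-page proof with the same estimate, rate and threshold. It uses one inequality on the initial configuration to show that the velocity diameter can never touch the claimed bound. A second short argument, which needs no spectral gap, lowers the threshold from order $m^{-3}$ to order $m^{-2}$, where $m$ is the minimal local mass. The exponent $2$ is optimal.

## 1. Results

Let $\Omega$ be $\mathbb R^d$ or $\mathbb T^d$, with distance $|x-y|$, and let $\kappa>0$. Consider a strong (classical) solution of

$$
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad 
\partial_tu+u\cdot\nabla u=\kappa\int\phi(|x-y|)\,\big(u(y)-u(x)\big)\,d\rho(y). \tag{1}
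$$

The initial density $\mu=\rho_0$ is a probability measure with compact support $S$, and $\bar u_0=\int u_0\,d\mu$.

Fix $r>0$ and put $B(c)=\{z\in S:|z-c|<r\}$. A *chain* from $a$ to $b$ is a list $c_1,\dots,c_k\in S$ with

$$|a-c_1|\le r,\qquad |c_i-c_{i+1}|<2r,\qquad |c_k-b|\le r .$$

We make three assumptions.

- **(H1)** $\phi\ge0$, and $\phi\ge1$ on $[0,6r)$. The kernel may be discontinuous, unbounded or compactly supported.
- **(H2)** Any two points of $S$ are joined by a chain with $k\le n$.
- **(H3)** $\mu(B(c))\ge m>0$ for every $c\in S$.

The velocity fluctuations are measured by

$$
V(t)=\max_{x,y\in\operatorname{supp}\rho(t)}|u(t,x)-u(t,y)|,\qquad 
E(t)^2=\iint|u(t,x)-u(t,y)|^2\,d\rho(x)\,d\rho(y).
$$

In the notation of [MPT], $V=|\delta u|_\infty$ and $E=|\delta u|_2$. We write $V_0,E_0$ for their initial values.

**Theorem 1** (Morales–Peszek–Tadmor). *Assume (H1)–(H3), and set*

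$$\eta=\frac{m^2}{6n},\qquad \kappa_0=\frac1{rm}\Big(\frac{V_0}2+\frac{E_0}{\eta}\Big).$$

*If $\kappa\ge\kappa_0$, then for as long as the solution exists,*

$$
\max_{\operatorname{supp}\rho(t)}|u(t,\cdot)-\bar u_0|\;\le\; V(t)\;\le\;\beta(t):=V_0\,e^{-\kappa mt}+\frac2m\,E_0\,e^{-\kappa\eta t}. \tag{2}
$$

This is Theorem 1.1 of [MPT], with the threshold of their Proposition 4.4 (arXiv numbering). There $\eta$ is $m^2/n$ times an unspecified constant. Hypotheses (H1) and (H2) are theirs. Hypothesis (H3) is weaker than theirs, which requires mass $m$ in balls of radius $r/100$.

We also prove the following improvement, which appears to be new.

**Theorem 2.** *Assume (H1)–(H3) and*

$$\kappa>\kappa_1:=\frac{V_0}{rm}+\frac{nE_0}{2rm^2}.$$

*Then (2) still holds, and moreover*

$$V(t)\le\Big(V_0+\frac n{2m}E_0\Big)\exp\Big(-\frac{\kappa m^2t}{n+2}\Big). \tag{3}$$

For fixed $n,r,V_0$ and $E_0>0$, the threshold $\kappa_0$ has order $m^{-3}$ and $\kappa_1$ has order $m^{-2}$. Section 4 shows that $m^{-2}$ cannot be improved.

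### Previous work

The proof in [MPT] is the only proof of Theorem 1 that I know. Related results have different hypotheses. Martin, Girard, Fazeli and Jadbabaie [MGFJ] give conditions on the initial data for finitely many agents. Tadmor [T] bounds the spectral gap in terms of pointwise bounds on the evolving density. Shvydkoy [S] proves alignment for flocks assumed to remain chain connected for all time, with local mass at least $ct^{-1/4}$.

The proof in [MPT] has four stages.

1. Chains of balls are transported by the flow, and their deformation is controlled up to a stopping time.
2. A Poincaré inequality is proved on the moving support. This uses a three-part decomposition into local averages and a covering argument for the overlaps.
3. A differential inequality for the projected velocity diameter is derived and integrated by Duhamel's formula.
4. The result is integrated again to show that the stopping time is infinite.

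### What is new

We work with initial positions, so no chain is transported. Stage 2 becomes Lemma 3. Its proof telescopes through points, and a parity observation makes the links of the chain disjoint, so there are no overlaps to count. Stages 3 and 4 are replaced by using $\beta$ itself as a barrier. We evaluate the equation at one time and one pair of particles, and need neither the derivative of a maximum nor Duhamel's formula. Section 2 is the entire proof of Theorem 1.

Section 3 shows that persistence of connectivity and exponential flocking need no Poincaré inequality at all. A single chain between the two extreme particles shows that $V+\frac n{2m}E$ is a strict Lyapunov functional.

Several ideas are borrowed. Feeding the energy decay into the maximum principle is from [MPT], and the maximum principle itself is standard [MT]. Path proofs of Poincaré inequalities are classical [DS], and shortened chains appear in [MPT] and [S]. Joining the extreme velocities by a chain appears in [ST] and in the introduction of [MPT]. Bounding $\int V\,dt$ by a Lyapunov functional follows Ha and Liu [HL]. No result from these papers is assumed below.

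## 2. Proof of Theorem 1

### Notation and the energy identity

Label particles by their initial positions $a\in S$. Let $X(t,a)$ be the flow and $v(t,a)=u(t,X(t,a))$. For a strong solution, $\rho(t)$ is the image of $\mu$ under $X(t,\cdot)$, the function $v$ is continuous, $\partial_tv$ is locally bounded, and

$$
\partial_tX=v,\qquad \partial_tv(a)=\kappa\int\phi_t(a,z)\,\big(v(z)-v(a)\big)\,d\mu(z), \tag{4}
$$

where $\phi_t(a,z)=\phi(|X(t,a)-X(t,z)|)$. We use only this form of (1), so $\mu$ may have atoms. From now on, spatial integrals are with respect to $\mu$.

Integrating (4) and exchanging $a$ and $z$ gives $\int v=\bar u_0$ at all times. This proves the first inequality in (2). It also gives $E^2=2\int|v|^2-2|\bar u_0|^2$, so the same exchange yields

$$
\frac d{dt}E^2=-2\kappa D,\qquad D:=\iint\phi_t(y,z)\,|v(y)-v(z)|^2 . \tag{5}
$$

(For strongly singular kernels, (4) is understood as a principal value with bounded truncations. One then makes the exchange for $\phi(h)\mathbf 1_{h>\varepsilon}$ and lets $\varepsilon\to0$.)

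Call $y,z\in S$ *neighbours* if $|y-z|<4r$. Distances between particles grow at speed at most $V$. Hence (H1) gives

$$
\int_0^tV\,ds\le2r\quad\Longrightarrow\quad \phi_t(y,z)\ge1\ \text{ for all neighbours } y,z. \tag{6}
$$

### An inequality on the initial configuration

**Lemma 3.** *For every continuous $f:S\to\mathbb R^d$,*

$$\eta\iint|f(y)-f(z)|^2\le\iint_{|y-z|<4r}|f(y)-f(z)|^2 .$$

*Proof.* Put $q(y,z)=|f(y)-f(z)|^2\,\mathbf 1_{|y-z|<4r}$. Fix $a,b\in S$, take a shortest chain from $a$ to $b$, and write $B_i=B(c_i)$.

Nonconsecutive balls are disjoint, since otherwise the chain could be shortened. So the rectangles $B_1\times B_2,\ B_3\times B_2,\ B_3\times B_4,\dots$, each written with its odd index first, are pairwise disjoint. Since $q$ is symmetric,

$$\sum_{i=1}^{k-1}\iint_{B_i\times B_{i+1}}q\;\le\;\iint q. \tag{7}$$

Let $z_0=a$ and $z_{k+1}=b$, and pick any $z_i\in B_i$ for $1\le i\le k$. Consecutive points are neighbours, so by Cauchy–Schwarz

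$$|f(a)-f(b)|^2\le(n+1)\sum_{i=0}^kq(z_i,z_{i+1}).$$

Average over $(z_1,\dots,z_k)\in B_1\times\dots\times B_k$. By (H3) and (7),

$$|f(a)-f(b)|^2\le(n+1)\Big(\frac1m\int q(a,\cdot)+\frac1m\int q(\cdot,b)+\frac1{m^2}\iint q\Big).$$

The chain no longer appears. Integrate in $a$ and $b$, and use $(n+1)(2/m+1/m^2)\le 6n/m^2=1/\eta$. ∎

### There is no first contact

If $E_0=0$, then $E\equiv0$ by (5), and so $V\equiv0$. Otherwise $V(0)<\beta(0)$. If (2) fails, there is then a first time $T>0$ with $V(T)=\beta(T)$. We have

$$\int_0^TV\,dt\le\int_0^\infty\beta\,dt=\frac{2r\kappa_0}\kappa\le2r .$$

By (6) and Lemma 3, $D\ge\eta E^2$ on $[0,T]$. So (5) gives $E(T)\le E_0e^{-\kappa\eta T}$.

At time $T$, choose $a,b\in S$ and a unit vector $e$ with $v(a)-v(b)=Ve$. Since $V$ is the diameter, $e\cdot v$ is largest at $a$ and smallest at $b$.

Let $A$ and $B$ be sets of mass at least $m$, consisting of neighbours of $a$ and of $b$ respectively, for example $B(a)$ and $B(b)$. Write $v_A,v_B$ for the means of $v$ over them. Since $e\cdot(v(z)-v(a))\le0$ for all $z$, (4) and (6) give

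$$e\cdot\partial_tv(a)\le\kappa\int_Ae\cdot\big(v(z)-v(a)\big)\le\kappa m\,e\cdot\big(v_A-v(a)\big).$$

Likewise $e\cdot\partial_tv(b)\ge\kappa m\,e\cdot(v_B-v(b))$. Subtracting,

$$e\cdot\partial_t\big(v(a)-v(b)\big)\le-\kappa mV+\kappa m\,|v_A-v_B|. \tag{8}$$

By Jensen's inequality,

$$m^2|v_A-v_B|^2\le\iint_{A\times B}|v(y)-v(z)|^2\le E^2 . \tag{9}$$

The function $t\mapsto e\cdot(v(t,a)-v(t,b))$ is at most $\beta$ on $[0,T]$ and equals $\beta$ at $T$. Its derivative at $T$ is therefore at least $\beta'(T)$. With (8) and (9), this gives

$$\beta'(T)+\kappa m\beta(T)\le\kappa E(T)\le\kappa E_0e^{-\kappa\eta T}.$$

But the left side equals $2(1-\eta/m)\,\kappa E_0e^{-\kappa\eta T}$, and $\eta/m\le1/6$. This contradiction proves Theorem 1. ∎

## 3. One chain suffices: proof of Theorem 2

The functions $V$ and $E$ are locally Lipschitz, because $\partial_tv$ is locally bounded. Consider a time $t>0$ at which both are differentiable and $\int_0^tV\,ds\le2r$.

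Choose $a,b$ and a unit vector $e$ with $v(a)-v(b)=Ve$ at time $t$. The function $s\mapsto V(s)-e\cdot(v(s,a)-v(s,b))$ is nonnegative and vanishes at $t$. So $V'(t)$ equals the left side of (8).

Take a shortest chain from $a$ to $b$, with balls $B_1,\dots,B_k$, and put $G=|v_{B_1}-v_{B_k}|$. The derivation of (8) applies with $A=B_1$ and $B=B_k$, and gives

$$V'\le-\kappa mV+\kappa mG .$$

By Cauchy–Schwarz, the first inequality in (9), (7) and (6),

$$G^2\le n\sum_{i=1}^{k-1}|v_{B_i}-v_{B_{i+1}}|^2\le\frac n{m^2}\,D .$$

In place of a Poincaré inequality we now use the trivial bound $E\le V$. By (5), $E'\le0$ and $\kappa D=E|E'|\le V|E'|$. Therefore

$$G\le\sqrt{V\cdot\frac{n|E'|}{\kappa m^2}}\le\frac V2-\frac{n}{2\kappa m^2}E' .$$

Substituting this into the bound for $V'$ gives

$$H'\le-\frac{\kappa m}2\,V,\qquad\text{where } H:=V+\frac n{2m}E . \tag{10}$$

Suppose $\int_0^TV\,dt=2r$ for some $T$. Then (10) holds almost everywhere on $[0,T]$, and integrating it gives

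$$2r\le\frac{2H(0)}{\kappa m}=\frac{2r\kappa_1}\kappa<2r,$$

which is impossible. Hence $\int_0^tV\,ds<2r$ for all $t$, and (10) holds at almost every time.

Since $E\le V$ and $m\le1$, we have $V\le H\le\frac{n+2}{2m}V$. So (10) gives $H'\le-\frac{\kappa m^2}{n+2}H$, which proves (3).

Finally, Section 2 used the assumption $\kappa\ge\kappa_0$ only to obtain $\int_0^TV\,dt\le2r$. That bound is now known for every $T$, so (2) holds as well. ∎

## 4. Two complements

### The exponent of $m$ in $\kappa_1$ is optimal

Take $\Omega=\mathbb R$, $r=1$, $0<m\le1/16$, and a Lipschitz kernel with $\mathbf 1_{[0,6]}\le\phi\le\mathbf 1_{[0,7]}$. Place atoms at $\pm\frac12,\pm\frac32,\dots,\pm\frac{15}2$. The two outer atoms have mass $\frac12-7m$, and the others have mass $m$. Give the right half $R$ initial velocity $1$ and the left half $L$ initial velocity $-1$.

Then (4) is a globally solvable system of ODEs, and (H1)–(H3) hold with $n=16$. Since $V_0=2$ and $E_0=\sqrt2$, we have $\kappa_1<12/m^2$.

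Write $m_i,x_i,v_i$ for the masses, positions and velocities. Put $\Psi(s)=\int_s^\infty\phi(|h|)\,dh\ge0$. Differentiating with (4) shows that

$$\sum_{i\in R}m_iv_i-\kappa\sum_{i\in R,\;j\in L}m_im_j\,\Psi(x_i-x_j)$$

is constant in time. At $t=0$, the terms of the double sum that involve an outer atom vanish. The rest total at most $m^2\sum_{s=1}^6s(7-s)=56m^2$. Hence

$$\sum_{i\in R}m_iv_i(t)\ge\tfrac12-56\,\kappa m^2\qquad\text{for all } t\ge0 .$$

Since $\bar u_0=0$, flocking fails for $\kappa<1/(112m^2)$. By Theorem 2, it holds for $\kappa\ge12/m^2$. We do not claim that the dependence of $\kappa_1$ on $n$ is optimal.

### Finitely many agents

For $N$ agents of mass $1/N$, the argument of Section 3 needs no balls. Assume (H1), and that the graph joining agents at initial distance less than $2r$ is connected.

While $\int_0^tV\,ds\le2r$, join an extreme pair by a simple path in this graph. Cauchy–Schwarz and (6) give $V^2\le N^3D$. Since $\kappa D\le V|E'|$ almost everywhere, we get

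$$N^3E'\le-\kappa V\le-\kappa E .$$

If $\kappa>N^3E_0/(2r)$, integration shows that $\int_0^tV\,ds$ never reaches $2r$. Therefore

$$V(t)\le NE(t)\le NE_0\,e^{-\kappa t/N^3}.$$

This contains the discrete result [MPT, Theorem 1.5], whose threshold is $16N^4E_0/r$.

## References

[DS] P. Diaconis, D. Stroock, *Geometric bounds for eigenvalues of Markov chains*, Ann. Appl. Probab. 1 (1991), 36–61.

[HL] S.-Y. Ha, J.-G. Liu, *A simple proof of the Cucker–Smale flocking dynamics and mean-field limit*, Commun. Math. Sci. 7 (2009), 297–325.

[MGFJ] S. Martin, A. Girard, A. Fazeli, A. Jadbabaie, *Multiagent flocking under general communication rule*, IEEE Trans. Control Netw. Syst. 1 (2014), 155–166.

[MPT] J. Morales, J. Peszek, E. Tadmor, *Flocking with short-range interactions*, J. Stat. Phys. 176 (2019), 382–397; arXiv:1812.03567.

[MT] S. Motsch, E. Tadmor, *Heterophilious dynamics enhances consensus*, SIAM Rev. 56 (2014), 577–621.

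[S] R. Shvydkoy, *Environmental averaging*, EMS Surv. Math. Sci. 11 (2024), 277–413; arXiv:2211.00117.

[ST] R. Shvydkoy, E. Tadmor, *Topologically based fractional diffusion and emergent dynamics with short-range interactions*, SIAM J. Math. Anal. 52 (2020), 5792–5839.

[T] E. Tadmor, *On the mathematics of swarming: emergent behavior in alignment dynamics*, Notices Amer. Math. Soc. 68 (2021), 493–503; arXiv:2102.09134.
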